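\documentclass[aps,reprint,prl]{revtex4-1}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\def\rd{{\rm d}}
\def\vp{{\bf p}}
\def\vu{{\bf u}}
\def\vv{{\bf v}}
\def\vV{{\bf V}}
\def\vW{{\bf W}}
\def\vmu{{\boldsymbol{\mu}}}
\def\vnu{{\boldsymbol{\nu}}}
\def\vg{{\boldsymbol{\gamma}}}
\def\vdelta{{\boldsymbol{\delta}}}
\def\M{\mathscr{M}}
\def\dist{\operatorname{dist}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Internal Energy, Fundamental Thermodynamic Relation, and\\
Gibbs' Ensemble Theory for Every Ergodic Source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Counting independent samples yields a convex neg-entropy and, with it, Gibbs' thermodynamics. We determine what counting yields when the samples are only stationary and ergodic. A single geometric law characterizes the possible neg-entropies, and each of them arises by coarse graining any aperiodic ergodic dynamics. The internal energy $U(s,N)$ of $N$ samples at surprise $s$ is always a fundamental relation. It is homogeneous, monotone in $s$, and superadditive over positive and negative $N$; apart from its range and right continuity, it obeys no other law. Convexity can fail, but Gibbs' ensemble theory overestimates the range of fluctuations at a given surprise by a factor of at most $3$. This factor is attained.
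\end{abstract}

\maketitle

Fourier analysis tells exactly which sequences are autocovariances of a stationary signal: By Herglotz's theorem, they are the transforms of positive measures. Such a statement has two halves. It gives a law that every stationary signal obeys, and it certifies that there is no other law. The present work gives a statement of the same kind for entropy and internal energy.

Qian \cite{qian} obtained internal energy, the fundamental thermodynamic relation, and Gibbs' ensembles from the counting of independent and identically distributed (i.i.d.) samples, using the Legendre-Fenchel transform (LFT). His motivation was ergodic dynamics in general. The same structure is known for Markov data \cite{dz,qian21,yang}, for sources whose strong mixing coefficient decays faster than $\exp[-t(\ln t)^{1+\delta}]$ \cite{bd}, and for selectively decoupled sources \cite{cjps}. These hypotheses allow separate stretches of data to be joined at little cost, and so they produce a convex neg-entropy. Without them, the limit that defines the entropy can fail to exist \cite{op,bd}. Nonconvex rate functions occur for reducible Markov chains \cite{dinwoodie,daures} and, on a slower scale, for a source with long memory \cite{duffy}; and nonconvexity destroys the equivalence of ensembles \cite{eht,touchette}. To our knowledge, it has not been determined which entropies ergodic data can have, or how badly Gibbs' theory can fail for them. We answer both questions, with no assumption on the decay of correlations and no assumption that a large deviation limit exists.

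Let $\mathcal{S}=\{0,\cdots,n\}$ with $n\ge1$, and let $\M\subset\mathbb{R}^{n+1}$ be the probability simplex, with vertices $\vdelta_i$. Norms and distances are $\ell^1$. Fix $\vp\in\M$ with all $p_i>0$. A {\em source} is a stationary ergodic sequence $X_t\in\mathcal{S}$, $t\in\mathbb{Z}$, in which $X_0$ has law $\vp$. Its counts are $\vnu[i,j)=\sum_{i\le t<j}\vdelta_{X_t}$, its counting frequency is $\hat\vnu_N=\vnu[0,N)/N$, and its {\em neg-entropy}, or surprise, at $\vv\in\M$ is
\begin{equation}
\label{Phi}
 \Phi(\vv)=-\lim_{\epsilon\downarrow0}\limsup_{N\to\infty}
 \frac1N\ln P\big\{|\hat\vnu_N-\vv|<\epsilon\big\}.
\end{equation}
The source obeys the large deviation principle (LDP) when $\liminf$ gives the same function \cite{dz}. In every case $\Phi$ is lower semicontinuous and $\Phi(\vp)=0$. Covering $\M$ by finitely many small balls gives
\begin{equation}
\label{upper}
 \limsup_{N\to\infty}\frac1N\ln P\{\hat\vnu_N\in F\}\le-\min_F\Phi
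\end{equation}
for closed $F$. It also shows that the free energy is the LFT of $\Phi$:
\begin{align}
 \Psi(\vmu)&\equiv-\limsup_{N\to\infty}\frac1N
 \ln\mathbb{E}\,e^{-\vmu\cdot\vnu[0,N)}\nonumber\\
 &=\min_{\vv\in\M}\big\{\vmu\cdot\vv+\Phi(\vv)\big\}.
\label{Psi}
\end{align}
For i.i.d. samples, (\ref{Phi}) and (\ref{Psi}) are the two functions $\sum_iv_i\ln(v_i/p_i)$ and $-\ln\sum_ip_ie^{-\mu_i}$ of \cite{qian}. As there, we extend $\Phi$ to the nonnegative orthant as a homogeneous function of degree $1$, with $\Phi({\bf 0})=0$. The closed sets
\[
 B_s=\{\vnu\ge{\bf 0}:\Phi(\vnu)\le s\},\qquad s\ge0,
\]
satisfy $\lambda B_s=B_{\lambda s}$ for $\lambda>0$, and each contains the ray from ${\bf 0}$ through $\vp$.

{\bf\em The excursion law.} A rare stretch of data has a past and a future. By stationarity, any other stretch of the same record could have been the one observed. Hence a typical record containing the rare stretch should contain nothing rarer. By ergodicity, it must also leave equilibrium and return to it.

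To state this precisely, call a measurable map $\vg:\mathbb{R}\to\M$ a {\em history}. A {\em window} is a bounded interval $I$ of length $|I|>0$, and its count is $\vg[I]=\int_I\vg\,\rd t$. An {\em excursion} is a history equal to $\vp$ outside some window. Consider the following two conditions on $\Phi$.

\smallskip
\noindent(E) For every $\vv\in\M$ with $r=\Phi(\vv)<\infty$ and every tolerance $\epsilon>0$, there is an excursion with $|\vg[0,1]-\vv|\le\epsilon$ and
\begin{equation}
\label{E}
 \dist\big(\vg[I],B_{r+\epsilon}\big)\le\epsilon\,(1+|I|)
 \quad\text{for all }I.
\end{equation}
(H) For every $\vv\in\M$ with $\Phi(\vv)<\infty$, there is a history with $\vg[0,1]=\vv$ and
\begin{equation}
\label{H}
 \Phi\big(\vg[I]\big)\le\Phi(\vv)\quad\text{for all }I.
\end{equation}

\begin{theorem}
Let $\Phi:\M\to[0,\infty]$ be lower semicontinuous, with $\Phi(\vp)=0$.

{\rm(a)} $\Phi$ is the neg-entropy of a source if and only if it satisfies {\rm(E)}.

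{\rm(b)} Suppose {\rm(E)} holds, and let $T$ be any invertible ergodic measure-preserving map of a nonatomic standard probability space $\Omega$. There is a measurable $f:\Omega\to\mathcal{S}$ such that $X_t=f\circ T^t$ is a source that obeys the LDP with neg-entropy $\Phi$.

{\rm(c)} {\rm(E)} implies {\rm(H)}. The two are equivalent if the zero set of $\Phi$ is convex, in particular if it is the single point $\vp$.
\end{theorem}

The proof is in the Appendix. As an example, suppose that
\begin{equation}
\label{star}
 \Phi\big(\lambda\vv+(1-\lambda)\vp\big)\le\lambda\Phi(\vv),
 \qquad 0<\lambda<1.
\end{equation}
The excursion that equals $\vv$ on $[0,1]$ and $\vp$ elsewhere then satisfies (\ref{H}), and therefore (\ref{E}). This covers every convex $\Phi$, including the one in \cite{qian}, and many nonconvex ones. We now turn the law into explicit thermodynamic inequalities.

{\bf\em Fundamental thermodynamic relation.} Assign the energy $\mu_i$ to the state $i$. In Callen's energy representation \cite{callen}, the internal energy is the least energy compatible with a given entropy and size. For $s,N\ge0$ we therefore put
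\begin{subequations}
\label{U}
\begin{align}
 U_\vmu(s,N)&=\min\big\{\vmu\cdot\vnu:\ \vnu\in B_s,\ |\vnu|=N\big\},\\
 U_\vmu(s,-N)&=U_{-\vmu}(s,N).
\end{align}
\end{subequations}
A negative $N$ describes samples that are removed from the count. Fix a nonconstant $\vmu$ and drop the subscript. Write $\mu_-=\min_i\mu_i$, $\mu_+=\max_i\mu_i$, and $\bar x=\vmu\cdot\vp$. By the maximum entropy principle, the neg-entropy of an observed mean energy $x$ is
\[
 \varphi(x)=\inf\{\Phi(\vv):\vv\in\M,\ \vmu\cdot\vv=x\}.
\]

\begin{theorem}
{\rm(a)} For every source and every $r\ge0$,
\begin{equation}
\label{interval}
 \{x:\varphi(x)\le r\}=\big[\,U(r,1),\,-U(r,-1)\,\big].
\end{equation}
Thus $U$ and $\varphi$ determine each other.

{\rm(b)} A function $U:[0,\infty)\times\mathbb{R}\to\mathbb{R}$ arises from a source through {\rm(\ref{U})} if and only if

\noindent{\rm(i)} $U(\lambda s,\lambda N)=\lambda U(s,N)$ for $\lambda>0$, and $U(s,0)=0$;

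\noindent{\rm(ii)} $U$ is nonincreasing and right continuous in $s$;

\noindent{\rm(iii)} $\mu_-\le U(s,1)\le\bar x\le-U(s,-1)\le\mu_+$;

\noindent{\rm(iv)} for all real $N$ and $N'$, of either sign,
\begin{equation}
\label{super}
 U(s,N+N')\ge U(s,N)+U(s,N').
\end{equation}
\end{theorem}

\begin{proof}
(a) The two endpoints are by definition the least and greatest elements of $\{\varphi\le r\}$, and this set contains $\bar x$. Let $\Phi(\vv)\le r$, and let $x$ lie strictly between $\vmu\cdot\vv$ and $\bar x$. Take an excursion for $\vv$ with a small tolerance $\epsilon$. The curve $\vg[0,t]/t$, $t\ge1$, starts near $\vv$, tends to $\vp$, and stays within $2\epsilon$ of $B_{r+\epsilon}$. Some point on it has energy $x$. A limit of these points as $\epsilon\to0$ shows that $\varphi(x)\le r$.

(b) For a source, (i)--(iii) follow from (\ref{U}) and compactness. Inequality (\ref{super}) follows from (i) and (iii) if $N+N'=0$. Otherwise we may assume $N+N'>0$, after replacing $\vmu$ by $-\vmu$ if necessary. Rescaling time in (H) gives a history with all counts in $B_s$, whose count on $[0,N+N']$ attains the minimum $U(s,N+N')$. By (\ref{U}), the function $e(t)=\int_0^t\vmu\cdot\vg$ satisfies
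\begin{equation}
\label{incr}
 e(b)-e(a)\ge U(s,b-a)\quad\text{for all real }a,b.
\end{equation}
Adding the increments from $0$ to $N$ and from $N$ to $N+N'$ gives (\ref{super}).

Conversely, assume (i)--(iv). Let $\mathcal{H}_s$ be the set of histories that satisfy (\ref{incr}), and put $C_s=\{\vg[0,1]:\vg\in\mathcal{H}_s\}$. These sets are convex, and they contain $\vp$ by (i) and (iii). They are compact, and $C_s=\bigcap_{s'>s}C_{s'}$, by (ii) and the Arzel\`a-Ascoli theorem applied to the primitives of the histories. So they are the sublevel sets of the lower semicontinuous function $\Phi(\vv)=\inf\{s:\vv\in C_s\}$. If $\vg\in\mathcal{H}_s$ and $I=[a,a+\ell]$, then $t\mapsto\vg(a+\ell t)$ belongs to $\mathcal{H}_{s/\ell}$ by (i). Hence $\Phi(\vg[I])\le s$. This is (H), and Theorem 1 provides a source with neg-entropy $\Phi$.

By (\ref{incr}), the energies on $C_s$ lie between $U(s,1)$ and $-U(s,-1)$. It remains to attain both values. By (iv), the function $e(t)=U(s,t)$ itself satisfies (\ref{incr}). By (i) and (iii) it is then Lipschitz, with $\mu_-\le e'\le\mu_+$ almost everywhere. So $e'=\vmu\cdot\vg$ for a history that mixes a state of lowest energy with one of highest energy. This history and its translates belong to $\mathcal{H}_s$. Its windows $[0,1]$ and $[-1,0]$ have the two required energies.
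\end{proof}

The last step borrows the classical observation that a modulus of continuity is its own modulus \cite{devore}.

Equation (\ref{interval}) says that no ergodic source has a double-well $\varphi$, however long its memory. (A $\Phi$ that vanishes at two points and is infinite elsewhere satisfies (H), so the proviso in Theorem 1(c) cannot be dropped.) Callen's postulate that entropy increases with energy also follows. Let $x<x'\le\bar x$, $r=\varphi(x)<\infty$, and $N=(\mu_+-x)/(\mu_+-x')$. Then
\[
 U(r,N)\le U(r,1)-U(r,1-N)\le x+(N-1)\mu_+=Nx',
\]
and therefore
\begin{equation}
 \varphi(x')\le\frac{\mu_+-x'}{\mu_+-x}\,\varphi(x).
\end{equation}
Some single-well functions are excluded too. If $\varphi(x)=|x-\bar x|^{1/2}$ near $\bar x$, then $U(s,N)-N\bar x\to0$ as $N\to\pm\infty$. The inequality $U(s,1)\ge U(s,N+1)+U(s,-N)$ would force $U(s,1)=\bar x$ for every $s$, a contradiction.

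{\bf\em Holographic energy representation.} Theorem 2 treats one observable at a time. The whole family of functions $U_\vmu$ is equivalent to the family of compact convex sets
\begin{equation}
\label{K}
 K_r=\operatorname{conv}\{\vv\in\M:\Phi(\vv)\le r\},
\end{equation}
because
\begin{equation}
\label{UK}
 U_\vmu(s,N)=N\min_{\vv\in K_{s/N}}\vmu\cdot\vv,\qquad N>0.
\end{equation}
Its laws come from the ways in which an energy can be assembled from terms that are switched on during different windows. Here windows are half open, and $1_I$ is the indicator of $I$.

\begin{theorem}
Let $K_r\subset\M$, $r\ge0$, be compact convex sets with $\vp\in K_r=\bigcap_{r'>r}K_{r'}$. Define $U_\vmu$ by {\rm(\ref{UK})}. These sets arise from a source through {\rm(\ref{K})} if and only if, for every $s\ge0$ and every finite decomposition $\vmu1_I=\sum_k\vmu_k1_{I_k}$,
\begin{equation}
\label{protocol}
 U_\vmu\big(s,|I|\big)\ge\sum_kU_{\vmu_k}\big(s,|I_k|\big).
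\end{equation}
\end{theorem}

\begin{proof}
For a source, (H) gives a history with all counts in $B_s$ and $\vmu\cdot\vg[I]=U_\vmu(s,|I|)$. Since $\vmu\cdot\vg[I]=\sum_k\vmu_k\cdot\vg[I_k]$, we obtain (\ref{protocol}).

Conversely, assume (\ref{protocol}) and fix $\vv\in K_s$. For a compactly supported step function $h:\mathbb{R}\to\mathbb{R}^{n+1}$, let $Q(h)$ be the supremum of the right side of (\ref{protocol}) over all decompositions $h=\sum_k\vmu_k1_{I_k}$. Then $Q$ is superadditive and positively homogeneous. It is finite, since $Q(h)\le\int h\cdot\vp\,\rd t$. By (\ref{protocol}), $Q(\vmu1_{[0,1)})\le\vmu\cdot\vv$. The Hahn-Banach theorem extends the map $\vmu1_{[0,1)}\mapsto\vmu\cdot\vv$ to a linear functional $\Lambda\ge Q$ on all such step functions.

Write $\Lambda(\vmu1_I)=\vmu\cdot\Gamma(I)$. The interval function $\Gamma$ is additive, and $\Lambda\ge Q$ gives $\Gamma(I)\in|I|K_{s/|I|}$. In particular $\Gamma(I)\in|I|\M$, so $\Gamma(I)=\vg[I]$ for a history $\vg$. This proves (H) for $\Phi(\vv)=\inf\{r:\vv\in K_r\}$, whose sublevel sets are the $K_r$. Theorem 1 now provides the source.
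\end{proof}

{\bf\em Gibbs' ensemble theory within a factor of three.} Ensemble theory computes the neg-entropy from the partition function by the inverse LFT. With $\psi(y)=\Psi(y\vmu)$, its predictions are
\begin{align*}
 \Phi^{**}(\vv)&=\sup_{\vmu}\big\{\Psi(\vmu)-\vmu\cdot\vv\big\},\\
 \varphi^{**}(x)&=\sup_y\big\{\psi(y)-yx\big\}.
\end{align*}
The generalized Clausius inequality of \cite{qian}, $\varphi(x)+xy-\psi(y)\ge0$, holds for every source by (\ref{Psi}). It says that $\varphi^{**}\le\varphi$, and likewise $\Phi^{**}\le\Phi$. Equality holds exactly when the neg-entropy is convex. Stationarity supplies a bound in the opposite direction.

\begin{theorem}
For every source and every $r>0$,
\begin{equation}
\label{three}
 K_r\subset\{\vv\in\M:\Phi^{**}(\vv)\le r\}\subset2K_r-K_r,
\end{equation}
where $2K-K=\{2\vu-\vv:\vu,\vv\in K\}$. For one observable, if $\{\varphi\le r\}=[a,b]$, then
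\begin{equation}
\label{three1}
 [a,b]\subset\{\varphi^{**}\le r\}\subset[\,2a-b,\ 2b-a\,].
\end{equation}
The outer interval is three times as long as the inner one. There is a two-state source with $a<b$ for which the second inclusion is an equality.
\end{theorem}

\begin{proof}
The first inclusions hold because $\Phi^{**}$ and $\varphi^{**}$ are convex minorants. For the second ones, fix a nonconstant $\vmu$, so that $a=U(r,1)$ and $b=-U(r,-1)$. Any window is the difference of two windows of length at least $1$. Accordingly, for every $N>0$, (iv) followed by (i) and (ii) gives
\[
 U(r,N)\ge U(r,N+1)+U(r,-1)\ge Na-(b-a).
\]
If $\varphi(x)<\sigma<\infty$ and $N=r/\sigma$, then $Nx\ge U(r,N)$. Letting $\sigma\downarrow\varphi(x)$ gives
\[
 x\ge a-(b-a)\varphi(x)/r .
\]
Hence $\psi(y)\ge ya$ whenever $y=r/d$ with $d>b-a$. If $\varphi^{**}(x)\le r$, it follows that $y(a-x)\le r$, and so $x\ge2a-b$. Replacing $\vmu$ by $-\vmu$ completes (\ref{three1}). Next, $\Phi^{**}(\vv)\le r$ implies $\varphi^{**}(\vmu\cdot\vv)\le r$, and so $\vmu\cdot\vv\ge2a-b$. This number is the least energy on the compact convex set $2K_r-K_r$. Since $\vmu$ is arbitrary, (\ref{three}) follows.

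For the example, take two equally likely states with energies $\pm5$. Let $G_0(t)=|t|+2$ for $0<|t|<1$, and $G_0(t)=|t|$ otherwise. This function is subadditive on $\mathbb{R}$. The only case to check is $|t|,|t'|\ge1>|t+t'|$, and there $|t|+|t'|\ge|t+t'|+2$. The infimal convolution $G(t)=\inf_u\{G_0(u)+5|t-u|\}$ is then subadditive as well. Explicitly,
\[
 G(t)=\begin{cases}
 \min\{5|t|,\ |t|+2,\ 6-5|t|\},&|t|\le1,\\
 |t|,&|t|\ge1.
 \end{cases}
\]
For $t>0$, the ratio $G(t)/t$ is nonincreasing and lies in $[1,5]$. So $U(s,N)=-sG(N/s)$, with $U(0,N)=-|N|$, satisfies (i)--(iv) and arises from a source. By (\ref{interval}), $\{\varphi\le1\}=\{\varphi=0\}=[-1,1]$ and $\{\varphi\le2\}=[-5,5]$. Convexity gives $\varphi^{**}(\pm3)\le1$.
\end{proof}

The argument resembles the classical proof that a modulus of continuity is within a factor $2$ of its concave majorant \cite{devore}. Here the subadditive function need not be monotone.

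Theorem 4 gives a converse to Chernoff's bound. Suppose $0<d<|x-\bar x|/3$ and $r>\varphi^{**}(x)$. By (\ref{three1}), one of $a$ and $b$ is farther than $d$ from $\bar x$. Therefore
\begin{equation}
\label{reverse}
 \limsup_{N\to\infty}\frac1N\ln
 P\big\{|\vmu\cdot\hat\vnu_N-\bar x|>d\big\}\ge-\varphi^{**}(x).
\end{equation}
Unlike the G\"artner-Ellis lower bound \cite{dz}, this needs neither a differentiable free energy nor an exposed point $x$. It thus remains in force inside a first-order phase transition. For a general sequence of distributions it is false with any constant in place of $3$, as a rate function that is zero at one point, positive and finite at a second, and infinite elsewhere shows.

{\bf\em Discussion.} The thermodynamics obtained in \cite{qian} has two layers. The free energy as the LFT of entropy, the Clausius inequality, the monotonicity of entropy, and the equivalence of the entropy and energy representations hold for all ergodic data. Convexity, and with it the exact equivalence of ensembles, is an additional property of data that decorrelate sufficiently well. In general it is replaced by (\ref{super}) and (\ref{protocol}), and Theorem 4 measures exactly how much can be lost.

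Theorem 1(b) also sharpens the thesis of \cite{qian} that thermodynamics needs no mechanics. If arbitrary measurable coarse grainings are allowed, the mechanics places no restriction at all on the entropy. An irrational rotation of the circle can display the relative entropy of i.i.d. samples, and a Bernoulli shift can display the extremal example of Theorem 4. Closest in spirit are the constructions, in an arbitrary aperiodic ergodic system, of observables with a central or local limit theorem \cite{burton,kosloff} or with slowly decaying deviation probabilities \cite{lesigne}. Like them we use Rokhlin towers. Here the entire rate function is prescribed, and the class of rate functions is shown to be the largest possible. The coarse grainings are only measurable. We make no claim about smooth observables, infinite state spaces, or deviations on scales other than $e^{-cN}$.

\appendix

\section{Appendix: Counting along an excursion}

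This section proves Theorem 1. We first extract an excursion from a single record of data. We then compare (E) with (H), and finally build a source from excursions.

{\em A slow change of time.} For $0<\eta<1$ let
\[
 \tau(t)=\int_0^t\max(1,|u|)^\eta\,\rd u .
\]
This map is the identity on $[-1,1]$. For a window $I$, put $m_I=\max(1,\sup_I|t|)$ and $\lambda_I=m_I^\eta\ge1$. Then $|\tau I|\le\lambda_I|I|$ and $\tau I\subset[-m_I^2,m_I^2]$. For any history $\vg$, the accelerated history $\tilde\vg=\vg\circ\tau$ satisfies
\begin{equation}
\label{time}
 \Big|\tilde\vg[I]-\frac{\vg[\tau I]}{\lambda_I}\Big|
 \le\int_I\Big(1-\frac{\tau'}{\lambda_I}\Big)\rd t\le2\eta|I|.
\end{equation}
Indeed, the integrand vanishes if $m_I=1$. Otherwise $I$ has an endpoint at $\pm m_I$, and the integrand is at most $\eta\ln(m_I/|t|)$. If $0\notin I$, the logarithm has mean at most $1$ over $I$. If $0\in I$, its integral is at most $2m_I\le2|I|$.

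{\em Every source satisfies} (E). Fix $\vv$ with $r=\Phi(\vv)<\infty$, and fix $\eta$. We claim that there is a constant $C$ such that, for all integers $L\ge1$ and all $s\ge0$,
\begin{equation}
\label{bad}
 P\Big\{\dist\big(\vnu[0,L),B_{(1+\eta)s}\big)>\eta(L+s)\Big\}\le Ce^{-s}.
\end{equation}
Cover $\M$ by finitely many closed subsets $F$ of diameter at most $\eta$, and let $\rho_F=\min_F\Phi$. Suppose the event occurs with $\hat\vnu_L\in F$. Then $L\rho_F>(1+\eta)s$, since otherwise $L$ times the minimizer would be a point of $B_{(1+\eta)s}$ within distance $\eta L$. Also $L>\eta s$, since ${\bf 0}\in B_{(1+\eta)s}$. By (\ref{upper}), $P\{\hat\vnu_L\in F\}$ is at most $C_Fe^{-L\rho_F/(1+\eta)}$ if $0<\rho_F<\infty$, and at most $C_Fe^{-L/\eta}$ if $\rho_F=\infty$. Both bounds are at most $C_Fe^{-s}$, which proves (\ref{bad}).

Given $N$, call an integer window $[i,j)$ {\em bad} if its count satisfies the inequality inside (\ref{bad}) with $L=j-i$ and
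\[
 s=s_{ij}=N(r+\eta)+3\ln\big(2+|i|+|j|\big).
\]
By stationarity and a sum over $i<j$, some window is bad with probability at most $C'e^{-N(r+\eta)}$. On the other hand, by (\ref{Phi}), the event $|\hat\vnu_N-\vv|<\eta$ has probability at least $e^{-N(r+\eta/2)}$ for infinitely many $N$.

Call an integer $t$ {\em calm} if
\begin{equation}
\label{calm}
 \big|\vnu[i,j)-(j-i)\vp\big|\le\eta(j-i)+D
\end{equation}
for all $i<j$ with $i=t$ or $j=t$. By the ergodic theorem, $0$ is calm with positive probability once $D$ is large. Fix such a $D$, which does not depend on $N$. By ergodicity, almost every record has infinitely many calm times in both directions.

For arbitrarily large $N$, there is thus one record that has $|\hat\vnu_N-\vv|<\eta$, no bad window, and infinitely many calm times in both directions. Put $\vg(t)=\vdelta_{X_{\lfloor Nt\rfloor}}$, so that $\tilde\vg[0,1]=\hat\vnu_N$. For a window $I$, round the endpoints of $N\tau I$ outward to integers $i<j$. This changes its length and its count by at most $2$. Since $\ln m_I\le\lambda_I/\eta$, for large $N$ we have, uniformly in $I$,
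\[
 \frac{s_{ij}}N\le r+\eta+\frac3N\ln\big(6Nm_I^2\big)\le(r+2\eta)\lambda_I .
\]
Let $r'=(1+\eta)(r+2\eta)$. Since $[i,j)$ is not bad,
\[
 \dist\big(\vg[\tau I],B_{r'\lambda_I}\big)
 \le\eta|\tau I|+\eta(r+2\eta)\lambda_I+4/N .
\]
Take $N\ge(D+6)/\eta$, divide by $\lambda_I$, and use (\ref{time}):
\begin{equation}
\label{nec}
 \dist\big(\tilde\vg[I],B_{r'}\big)\le3\eta|I|+\eta(r+3).
\end{equation}
The acceleration has absorbed the fluctuations of logarithmic size that occur far from the origin.

Choose $a<0$ and $b>1$ such that $N\tau(a)$ and $N\tau(b)$ are calm. Replace $\tilde\vg$ by $\vp$ outside $[a,b]$. Windows inside $[a,b]$ still obey (\ref{nec}). For any other window $I$, the part $I'=I\cap[a,b]$ either has length zero or has $a$ or $b$ as an endpoint. In the latter case (\ref{calm}) gives
\[
 \Big|\vg[\tau I']-|\tau I'|\,\vp\Big|\le\eta|\tau I'|+(D+6)/N .
\]
By (\ref{time}), $\tilde\vg[I']$ is within $3\eta|I|+\eta$ of the ray through $\vp$. The rest of $I$ contributes a nonnegative multiple of $\vp$. So the excursion obeys (\ref{nec}) for every window. As $\eta$ is arbitrary, (E) follows.

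{\em Proof of} (c). Assume (E) and let $\epsilon\to0$. The primitives of the excursions are $1$-Lipschitz, so a subsequence converges locally uniformly to the primitive of a history $\vg$ with $\vg[0,1]=\vv$. Each $\vg[I]$ is a limit of points of $B_{r+\epsilon}$. Lower semicontinuity gives (\ref{H}).

Conversely, let $\vg$ satisfy (\ref{H}) with $r=\Phi(\vv)$, and suppose that the cone $B_0$ is convex. Given $\eta$, compactness provides $\kappa>0$ such that every point of $\M$ with $\Phi\le\kappa$ is within $\eta$ of $B_0$. Considering the cases $|\vu|\ge s/\kappa$ and $|\vu|<s/\kappa$, we get
\begin{equation}
\label{cone}
 \dist(\vu,B_0)\le\eta|\vu|+s/\kappa\quad\text{for }\vu\in B_s .
\end{equation}
Keep $\tilde\vg$ on $[-R,R]$, where $R>1$, and replace it by $\vp$ elsewhere. By (\ref{time}), a window $I\subset[-R,R]$ has its count within $2\eta|I|$ of $B_r$. For any other window, $I'=I\cap[-R,R]$ has length zero or $\lambda_{I'}=R^\eta$. Then (\ref{time}) and (\ref{cone}) give
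\[
 \dist\big(\tilde\vg[I'],B_0\big)\le3\eta|I|+r/(\kappa R^\eta).
\]
Adding a nonnegative multiple of $\vp$ does not increase the distance to the convex cone $B_0$. Taking $\eta$ small and then $R$ large proves (E).

{\em Towers and rounding.} It remains to prove (b), which contains the sufficiency in (a). We use Alpern's multiple Rokhlin tower theorem \cite{alpern}, in the following form. Let $T$ be as in (b), and hence aperiodic. Let $h_1,h_2,\cdots$ be a finite or infinite list of distinct positive integers with greatest common divisor $1$, and let $w_l>0$ satisfy $\sum_lh_lw_l=1$. Then there are sets $A_l$ of measure $w_l$ such that the levels $T^tA_l$, $0\le t<h_l$, partition $\Omega$ up to a null set.

We first show that fractional counts can be rounded. For every measurable $\vV:\Omega\to\M$ there is a measurable $f:\Omega\to\mathcal{S}$ such that, almost surely and for all $N$,
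\begin{equation}
\label{round}
 \Big|\sum_{0\le t<N}(\vdelta_f-\vV)\circ T^t\Big|\le C_nN^{2/3}.
\end{equation}
We use the linear dependence argument of Beck and Fiala \cite{beck}. Put $E_0=\Omega$. Apply the tower theorem, with heights $2$ and $3$, to the first-return map of $E_m$, and let $E_{m+1}$ be the union of the two bases. Visits to $E_m$ cut each orbit into {\em $m$-blocks}. Their lengths lie in $[2^m,3^m]$, and each is a union of $(m-1)$-blocks.

Start from $\vV_0=\vV$, and obtain $\vV_m$ from $\vV_{m-1}$ by working inside each $m$-block. An entry that is not a vertex of $\M$ can be moved in both senses along a nonzero vector parallel to the smallest face that contains it. Any $n+1$ such vectors are linearly dependent, because their coordinates sum to zero. So $n+1$ such entries can be moved together, with their sum fixed, until a positive coordinate becomes zero. Repeat until at most $n$ entries of the block are not vertices. Making these choices by a fixed Borel rule defines a measurable function $\vV_m$ on $\Omega$.

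Vertices are never moved, and $\vV_m$ fails to be a vertex with probability at most $n2^{-m}$. So almost surely $\vV_m$ is eventually a fixed vertex $\vdelta_f$. On an $m$-block, $\vV_m$ and $\vV$ have the same sum, and $\vdelta_f$ differs from $\vV_m$ in at most $n$ entries. Allowing for two incomplete blocks, the left side of (\ref{round}) is at most $2nN2^{-m}+4\cdot3^m$. Taking $2^m$ of order $N^{1/3}$ proves (\ref{round}).

{\em Construction of the source.} Assume (E). The excursions may be taken {\em balanced}, meaning that $\Delta=\int(\vg-\vp)\,\rd t$ vanishes. To arrange this, replace $\vp$ by $\vp-\Delta/R$ on an interval of length $R$ that lies beyond both the excursion and $[0,1]$. For large $R$ this value is in $\M$, because all $p_i>0$, and each count changes by at most $|\Delta||I|/R$.

Choose $\vv_1,\vv_2,\cdots$, with repetitions allowed, such that the pairs $(\vv_j,\Phi(\vv_j))$ form a dense subset of the graph of $\Phi$ over $\{\Phi<\infty\}$. Say that an integer $k\ge1$ has {\em type} $j$ if it is an odd multiple of $2^{j-1}$. For such a $k$, let $l$ be the largest integer in $[j,k]$ for which $\vv_j$ has a balanced excursion of tolerance $1/l$ that equals $\vp$ outside $[-k,k]$. Call that excursion $\vg_k$, and put $\epsilon_k=1/l$. Discard $k$ if there is no such $l$.

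Only finitely many integers of each type are discarded. Within each type $\epsilon_k\to0$, and $\epsilon_k\le1/j$ for type $j$. Hence $\epsilon_k\to0$ along all the retained $k$. For $k$ of type $j$, set
\[
 c_k=\Phi(\vv_j)+\sqrt{\epsilon_k},\qquad
 w_k=\tfrac14k^{-5}e^{-kc_k}.
\]
Since $\sum_k2k^3w_k<1$, we can partition $\Omega$ into a tower of height $1$ and, for each retained $k$, a tower with levels $T^tA_k$, $-k^3\le t<k^3$, where $P(A_k)=w_k$. Put $\vV=\vp$ on the first tower, and
\[
 \vV=k\,\vg_k\big[\tfrac tk,\tfrac{t+1}k\big]\quad\text{on }T^tA_k .
\]
Call the levels $-k^2\le t<k^2$ the {\em core} of tower $k$. Outside the cores $\vV=\vp$, and $\vV-\vp$ sums to zero along each core. Thus $\mathbb{E}\vV=\vp$.

Take $f$ from (\ref{round}). Taking expectations there and letting $N\to\infty$ shows that $f$ has law $\vp$, so $f\circ T^t$ is a source. Its counting frequency differs uniformly by $O(N^{-1/3})$ from
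\[
 \vW_N=\frac1N\sum_{0\le t<N}\vV\circ T^t .
\]
It therefore suffices to prove the two large deviation bounds for $\vW_N$ on small balls.

{\em Lower bound.} Fix $j$. For every large $N$ there is a retained $k$ of type $j$ with $N\le k<N+2^j$. On $A_k$ we have $\vW_k=\vg_k[0,1]$, and so $|\vW_N-\vv_j|\le\epsilon_k+O(1/N)$. Moreover, $N^{-1}\ln w_k\to-\Phi(\vv_j)$. By the choice of the $\vv_j$, for every $\vv\in\M$ and $d>0$,
\begin{equation}
\label{lb}
 \liminf_{N\to\infty}\frac1N\ln P\big\{|\vW_N-\vv|<d\big\}\ge-\Phi(\vv).
\end{equation}

{\em Upper bound.} Let $0<\rho<\Phi(\vv)$. Since $B_\rho$ is closed, there is $d>0$ with $\dist(\vv,B_\rho)>2d$. Suppose that $|\vW_N-\vv|\le d$. Then
\begin{equation}
\label{far}
 \dist(\vW_N,B_\rho)>d,\quad\text{and so}\quad|\vW_N-\vp|>d .
\end{equation}
In particular, the orbit segment $0\le t<N$ meets a core.

Suppose it meets two or more passages through cores. Each of them then has $k^3-k^2$ adjacent levels of its own tower inside the segment, so its index $k$ is $O(N^{1/3})$. Complete passages contribute nothing to $\vW_N-\vp$, and at most two passages are incomplete. Hence $|\vW_N-\vp|=O(N^{-1/3})$, which contradicts (\ref{far}) for large $N$.

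So the segment meets exactly one passage, through the core of some tower $k$. Then
\[
 \vW_N=\frac kN\,\vg_k[I]\quad\text{for some }I\text{ with }|I|=\frac Nk .
\]
Also $d<|\vW_N-\vp|\le4k^2/N$, so $k$ is large when $N$ is. We claim that $kc_k\ge\rho N$. Otherwise, with $j$ the type of $k$, we would have both $k(\Phi(\vv_j)+\epsilon_k)<\rho N$ and $k\sqrt{\epsilon_k}<\rho N$. Then (\ref{E}) would give
\[
 \dist(\vW_N,B_\rho)\le\epsilon_k\Big(\frac kN+1\Big)
 \le\rho\sqrt{\epsilon_k}+\epsilon_k ,
\]
which contradicts (\ref{far}) for large $N$.

The segment meets the core of tower $k$ with probability at most $(N+2k^2)w_k$. Summing over the $k$ with $kc_k\ge\rho N$ gives, for large $N$,
\begin{equation}
\label{ub}
 P\big\{|\vW_N-\vv|\le d\big\}\le e^{-\rho N}\sum_{k\ge1}\frac{N+2k^2}{4k^5}.
\end{equation}
The sum is $O(N)$, and $\rho<\Phi(\vv)$ is arbitrary. When $\Phi(\vv)=0$ no upper bound is needed. Together, (\ref{lb}) and (\ref{ub}) show that (\ref{Phi}) equals the prescribed $\Phi$, with either $\limsup$ or $\liminf$. This completes the proof of Theorem 1.

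\end{document}
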